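\documentclass[12pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=false]{hyperref}

\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{cor}[subsection]{Corollary}
\newtheorem{lemma}[subsection]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[subsection]{Remark}
\numberwithin{equation}{section}

\def\quot#1#2{#1/\!\!/#2}
\def\C{\mathbb C}
\def\cO{\mathcal O}
\def\inv{^{-1}}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\codim}{codim}

\begin{document}
\pagestyle{plain}

\title{Jet invariants of classical groups by linear algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
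Let $G$ be $\SL_n$, $\GL_n$, $\SO_n$ or $\Sp_{2n}$, and let $V$ be a sum of standard and dual modules whose quotient $Z=\quot VG$ is smooth or a complete intersection. Linshaw, Schwarz and Song proved that every jet scheme $Z_m$ is normal, with coordinate ring $\cO(V_m)^{G_m}$. We deduce this from Gaussian elimination over $\C[t]/(t^{m+1})$, without Luna's slice theorem, Boutot's theorem or Musta\c t\u a's theorem. We also give short proofs of their general criterion and of their two theorems on arc spaces, for $\C^*$ and for $\SL_n$. The last two proofs use no standard monomial theory.
\end{abstract}

\maketitle

\section{Introduction}

The $m$th jet scheme $X_m$ of a complex variety $X$ parametrizes the solutions of the equations of $X$ in $\C[t]/(t^{m+1})$, and the arc space $X_\infty$ parametrizes the solutions in $\C[[t]]$. If $X$ is singular, then $X_m$ can be reducible or nonreduced. The standard way to exclude this is a deep theorem of Musta\c t\u a \cite{Mu}, which says that the jet schemes of a local complete intersection with rational singularities are irreducible and reduced.

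Let $V$ be a module for a reductive group $G$, with quotient map $p\colon V\to Z=\quot VG$. Passing to jets gives a homomorphism
\[
p_m^*\colon\cO(Z_m)\to\cO(V_m)^{G_m}.
\]
After work of Eck \cite{E} and of Eisenbud and Frenkel \cite[Appendix]{Mu}, this map was studied systematically by Linshaw, Schwarz and Song \cite{LSS}. Their main theorem concerns sums of standard and dual modules for $\SL_n$, $\GL_n$, $\SO_n$ and $\Sp_{2n}$: \emph{if $Z$ is smooth or a complete intersection, then $Z_m$ is normal and $p_m^*$ is an isomorphism for all $m$} \cite[Theorems 4.4--4.8]{LSS}. Their proof treats one-dimensional quotients first, using the Hilbert--Mumford criterion, and then reaches an open subset of $Z$ by Luna's slice theorem \cite{Lu}. The theorems of Boutot \cite{Bo} and Musta\c t\u a show that $Z_m$ is an irreducible complete intersection, and an induction over slice representations bounds the dimension of the remaining jets.

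Our purpose is to give an elementary proof of this theorem (Theorem \ref{thm:main}). As in \cite{LSS}, we show that $Z_m$ is normal and extend functions across a subset of codimension two. However, none of the tools just listed is needed. A point of $Z_m$ consists of a matrix over $\C[t]/(t^{m+1})$ and at most one vector, and a change of basis puts one of them in normal form. The normal form either displays a preimage in $V_m$, or shows that the point lies in a subset of codimension at least two. Section 2 contains the linear algebra, Section 3 the descent argument, and Section 4 the proof of the theorem. We use only Weyl's fundamental theorems \cite{We} and textbook algebraic geometry. The general criterion \cite[Theorem 4.3]{LSS} also follows from the descent argument (Corollary \ref{cor:general} and Remark \ref{rem:slices}).

Both ingredients have precedents. Docampo \cite{Do} used the Smith normal form to describe the orbits in the jet schemes of generic determinantal varieties. The descent step is Igusa's lemma \cite[Theorem 4.12]{PV}; see \cite{PY} for its use with jet groups when the quotient is an affine space. The contribution here is to combine the two for all the classical complete intersections.

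Two further theorems of \cite{LSS} concern $m=\infty$: the map $p_\infty^*$ is bijective when $\C^*$ acts with weights $\pm1$, and surjective when $\SL_n$ acts on $\ell\C^n$. Both were proved by standard monomial theory. In Section 5 we obtain the first from the degree of one determinant. In Section 6 we obtain the second from invariance under $n$ elementary row operations. We do not revisit the negative results and counterexamples of \cite{LSS}.

Later work has gone in the direction of greater generality. Linshaw and Song \cite{LS} extended standard monomial theory to arcs of arbitrarily many vectors and covectors for $\GL_n$, $\Sp_{2n}$ and $\SL_n$. Nichols \cite{Ni} found generators of the arc invariants of $\SO_n$ by means of fusion products. For $\GL_n$ and finite $m$, Xu and Zuo \cite{XZ} computed the Hilbert series of the image of $p_m^*$ using nilpotent orbit closures. None of these results is used below.

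\section{Jet schemes of matrices}

We work over $\C$ and put $R=\C[t]/(t^{m+1})$. The \emph{order} of a scalar or vector over $R$ is the largest $j\le m+1$ such that $t^j$ divides it. If $X\subset\C^N$ is defined by $c$ equations, then $X_m\subset R^N$ is defined by their $c(m+1)$ coefficients, and its closed points are the elements of $X(R)$. For $U\subset X$ open, $U_m$ is the open set of jets with constant term in $U$. If $X$ is smooth, then $X_m$ is smooth of dimension $(m+1)\dim X$. A smooth surjection induces a surjection on $m$-jets. Finally, $\cO(X_\infty)=\varinjlim\cO(X_m)$. These rings are graded by \emph{weight}, a coefficient of $t^q$ having weight $q$. See \cite{EM} for these facts.

Let $s\ge2$, and let $M$ be one of the following spaces of matrices.
\[
\begin{array}{l|c|c|c|c}
M&\text{equivalence}&\delta&J&\kappa\\ \hline
\text{all } s\times s&\alpha\mapsto g\alpha g'&\det&(1)&2\\
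\text{symmetric } s\times s&\alpha\mapsto g\alpha g^T&\det&(1)&1\\
\text{skew } 2s\times 2s&\alpha\mapsto g\alpha g^T&\Pf&
\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)&4
\end{array}
\]
Here $\alpha\in M_m$, and $g$ and $g'$ are invertible matrices over $R$. The normal forms in the next lemma are classical; compare \cite{Do} for the orbits in the first case.

\begin{lemma}\label{lem:orbits}
Every element of $M_m$ is equivalent to one of the matrices
\[
\alpha_\lambda=\diag(t^{\lambda_1}J,\dots,t^{\lambda_s}J),\qquad 0\le\lambda_1\le\dots\le\lambda_s\le m+1.
\]
The orbit $C_\lambda$ of $\alpha_\lambda$ has codimension $|\lambda|+\kappa\sum_{i<j}\lambda_i$ in $M_m$, where $|\lambda|=\sum_i\lambda_i$.
\end{lemma}

\begin{proof}
An entry of least order divides all the others. In the symmetric case we can find such an entry on the diagonal, after adding one row and column to another if necessary. Move it to the first diagonal block, scale it to a power of $t$ (units of $R$ are squares), clear the rest of the rows and columns of that block, and continue.

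The tangent space to $C_\lambda$ at $\alpha_\lambda$ consists of the matrices $\xi\alpha_\lambda+\alpha_\lambda\xi'$, with $\xi'=\xi^T$ in the last two cases. These are the elements of $M_m$ whose $(i,j)$ block is divisible by $t^{\min(\lambda_i,\lambda_j)}$ for all $i,j$. Each diagonal block has one independent entry, and each pair $i<j$ accounts for $\kappa$ more.
\end{proof}

On $C_\lambda$ the order of $\delta$ is $\min(|\lambda|,m+1)$. Let $M^\circ\subset M$ be the open set of matrices of corank at most $1$, or at most $2$ in the skew case. The elements of $M^\circ_m$ are those equivalent to some
\begin{equation}\label{eq:good}
\diag(J,\dots,J,aJ),\qquad a\in R.
\end{equation}
Since $\delta$ takes the value $a$ on this matrix, its differential vanishes nowhere on $M^\circ$. The other orbits have $\lambda_{s-1}\ge1$, so
\begin{equation}\label{eq:bad}
|\lambda|\ge2\quad\text{and}\quad\codim C_\lambda\ge|\lambda|+\kappa\qquad\text{if }C_\lambda\not\subset M_m^\circ.
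\end{equation}

\section{Invariants of jet groups}

Let $G$ be reductive, let $V$ be a $G$-module, and let $p\colon V\to Z$ be the quotient. The ring $\cO(V_m)^{G_m}$ is an integrally closed domain, because it is the intersection of $\cO(V_m)$ with a subfield of $\C(V_m)$. The union of these rings is $\cO(V_\infty)^{G_\infty}$. So if $p_m^*$ is an isomorphism for all finite $m$, then the same holds for $m=\infty$, and every $Z_m$ is normal. In this section $m$ is finite.

\begin{lemma}\label{lem:summand}
If $p_m^*$ is an isomorphism for $V\oplus W$, then it is an isomorphism for $V$.
\end{lemma}

\begin{proof}
The map $p_m^*$ is natural in the module, and the composite $V\to V\oplus W\to V$ is the identity. A retract of an isomorphism is an isomorphism.
\end{proof}

\begin{prop}\label{prop:descent}
Embed $Z$ in $\C^N$ by homogeneous invariants. Suppose that its ideal is generated by $c$ polynomials whose differentials are independent at every point of an open set $Z^\circ\subset Z$. Assume the following.
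\begin{enumerate}
\item $Z_m\setminus Z_m^\circ$ has codimension at least $c(m+1)+2$ in $R^N$, or is empty.
\item $Z_m^\circ\subset p_m(V_m)$.
\item There is a dense open set $\Omega\subset V_m$ in which any two points with the same image in $Z_m$ belong to the same $G_m$-orbit.
\end{enumerate}
Then $Z_m$ is a normal irreducible complete intersection and $p_m^*$ is an isomorphism.
\end{prop}

\begin{proof}
By Krull's theorem, every component of $Z_m$ has codimension at most $c(m+1)$ in $R^N$. The open set $Z_m^\circ$ is smooth of exactly this codimension. By (1) it is dense in $Z_m$, and its complement contains no divisor. Thus $Z_m$ is a complete intersection which is regular in codimension one, and it is normal by Serre's criterion. It is connected, since it is a weighted cone, and hence irreducible. By (2), $p_m$ is dominant, so $p_m^*$ is injective.

The rest is the proof of Igusa's lemma. Let $h\in\cO(V_m)^{G_m}$, and let $\Gamma\subset Z_m\times\C$ be the closure of the image of $(p_m,h)$. By (3), the dominant map $\Gamma\to Z_m$ is injective on a dense open set, so it is birational. Hence $h=p_m^*f$ for a rational function $f$. If $f$ had a pole along a divisor, then $1/f$ would be regular and zero at a general point of that divisor. By (2) this point is $p_m(v)$ for some $v$, and the identity $h\cdot p_m^*(1/f)=1$ would fail at $v$. As $Z_m$ is normal, $f$ is regular.
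\end{proof}

The remainder of this section recovers the general criterion of \cite{LSS} and is not used later. Let $V'$ be the open set where $p$ is smooth, and put $Z'=p(V')$.

\begin{cor}\label{cor:general}
Suppose that all semi-invariants in $\cO(V)$ are invariant, that $Z$ is a complete intersection, and that $Z_m\setminus Z_m'$ has codimension at least $2$ in $Z_m$. Then $Z_m$ is normal and $p_m^*$ is an isomorphism.
\end{cor}

\begin{proof}
Take $Z^\circ=Z'$. Then (1) holds by hypothesis, and (2) holds because $V'\to Z'$ is a smooth surjection. An invariant rational function in lowest terms is a ratio of semi-invariants, so $\C(V)^G=\C(Z)$. By Rosenlicht's theorem, rational invariants separate general orbits \cite[\S2.3]{PV}. So there is a dense $G$-stable open set $U\subset V'$ on which the fibers of $p$ are orbits. The action map $G\times U\to U\times_ZU$ is a morphism of smooth $U$-schemes which is an orbit map on each fiber. It is therefore a smooth surjection, and (3) holds with $\Omega=U_m$.
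\end{proof}

\begin{remark}\label{rem:slices}
In \cite[Theorem 4.3]{LSS} the last hypothesis is stated one stratum at a time. For each nontrivial slice representation $(W^H\oplus W_1,H)$, with $Y=\quot{W_1}H$, the jets at the vertex of $Y$ which are not in $Y_m'$ must have codimension at least $2$ in $Y_m$. Luna's theorem identifies $(Z,Z')$ with $(W^H\times Y,W^H\times Y')$, \'etale locally along the corresponding stratum, and jets commute with products and \'etale base change. There are finitely many strata, and a stratum with trivial slice representation lies in $Z'$. So that hypothesis implies ours.
\end{remark}

\section{Vectors and covectors of the classical groups}

For $G=\GL_n$ or $\SL_n$, write a point of $V=k\C^n\oplus\ell(\C^n)^*$ as a pair $(A,B)$ of matrices of sizes $n\times k$ and $\ell\times n$, with $g(A,B)=(gA,Bg\inv)$. Applying an automorphism of $G$, we may assume that $k\ge\ell$. The standard modules of $\SO_n$ and $\Sp_{2n}$ are self-dual, so for these groups we take $\ell=0$ and have only $A$. The symplectic form is $Q=\diag(J,\dots,J)$. We ignore the trivial groups $\SL_1$ and $\SO_1$, and we regard $\SL_2$ as $\Sp_2$. If $A$ has size $n\times(n+1)$, let $\omega=\omega(A)$ be the column of its signed maximal minors, defined by $x\omega=\det\binom Ax$ for all rows $x$.

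By Weyl's first fundamental theorem, $\cO(Z)$ is generated by the pairings and, for $\SL_n$ and $\SO_n$, the $n\times n$ determinants. His second fundamental theorem \cite{We} gives the following presentations.
\[
\begin{array}{c|l|l|l|l}
&G&(k,\ell)&\text{generators}&\text{relations}\\ \hline
\text{(a)}&\GL_n&(k,n),\ k\ge n&\alpha=BA&\text{none}\\
\text{(b)}&\GL_n&(n+1,n+1)&\alpha=BA&\det\alpha=0\\
\text{(c)}&\Sp_{2n}&(2n+2,0)&\alpha=A^TQA&\Pf\alpha=0\\
\text{(d)}&\SO_n&(n,0)&\alpha=A^TA,\ d=\det A&\det\alpha=d^2\\
\text{(e)}&\SL_n&(n,n)&\alpha=BA,\ d=\det A,\ e=\det B&\det\alpha=de\\
\text{(f)}&\SL_n&(n+1,n-1)&\alpha=BA,\ \omega&\alpha\omega=0
\end{array}
\]
The next lemma does not involve jets. Its proof is the count of relations used in \cite[\S4]{LSS}, which we include for completeness.

\begin{lemma}\label{lem:list}
If $Z$ is smooth or a complete intersection, then $V$ is a direct summand of one of the modules {\rm(a)--(f)}.
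\end{lemma}

\begin{proof}
Otherwise $V$ has a summand $W$ in the following table. The third column gives the codimension of $\quot WG$ in the embedding by Weyl's generators, which are minimal; here $\dim\quot WG=\dim W-\dim G$.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{l|l|c|l|c}
G&(k,\ell)&\codim&\text{some relations}&\text{their number}\\ \hline
\GL_n&(n+2,n+1)&2&\text{maximal minors of }\alpha&n+2\\
\Sp_{2n}&(2n+3,0)&3&\text{maximal Pfaffians of }\alpha&2n+3\\
\SO_n,\ n\ge2&(n+1,0)&n+2&\adj\alpha=\omega\omega^T&\binom{n+2}2\\
\SL_n,\ n\ge3&(n+2,0)&\binom n2&\text{Pl\"ucker quadrics}&\binom{n+2}4\\
\SL_n,\ n\ge3&(n+1,n)&n+1&\alpha\omega=0,\ \omega(\alpha)=e\omega&2n+1
\end{array}
\]
In each row the listed relations are part of a minimal system. In the first two rows they are linearly independent and of least degree, and in the others they have linearly independent quadratic parts. Their number exceeds the codimension, so they are not a regular sequence. Write $V=W\oplus W'$ and choose generators and relations to be bihomogeneous. Then a minimal system for $W$ is part of one for $V$, so $Z$ is not a complete intersection at its vertex.
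\end{proof}

\begin{thm}\label{thm:main}
Let $G$ be $\SL_n$, $\GL_n$, $\SO_n$ or $\Sp_{2n}$, and let $V$ be a sum of copies of the standard module and its dual. If $Z$ is smooth or a complete intersection, then $Z_m$ is normal and $p_m^*\colon\cO(Z_m)\to\cO(V_m)^{G_m}$ is an isomorphism for $0\le m\le\infty$.
\end{thm}

\begin{proof}
By Lemmas \ref{lem:summand} and \ref{lem:list}, it suffices to check the three conditions of Proposition \ref{prop:descent} for finite $m$ in cases (a)--(f). Let $Z^\circ$ be all of $Z$ in (a), the set where $\alpha\in M^\circ$ in (b)--(e), and the set where $\omega\ne0$ in (f). Differentiating with respect to $\alpha$ shows that the relations have independent differentials on $Z^\circ$.

\smallskip
\emph{Condition} (1). There is nothing to prove in (a). In (b)--(e) we have $c=1$. Fix an orbit $C_\lambda\not\subset M_m^\circ$. We use \eqref{eq:bad} to show that the points of $Z_m$ with $\alpha\in C_\lambda$ have codimension at least $m+3$ in $R^N$.

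In (b) and (c) the relation says that $|\lambda|\ge m+1$, and $\kappa\ge2$.

In (d), for fixed $\alpha$, the solutions $d$ form a set of dimension at most $|\lambda|/2$. Indeed, if $|\lambda|\le m$, then a solution has order $|\lambda|/2$ and is determined up to sign modulo $t^{m+1-|\lambda|/2}$. If $|\lambda|\ge m+1$, the solutions are the elements of order at least $(m+1)/2$. So the codimension is at least
\[
(|\lambda|+1)+(m+1-|\lambda|/2)\ge m+3.
\]

In (e), fix $\alpha$. If $d$ has order $j$, then $d$ has $m+1-j$ free coefficients and $e$ is determined modulo $t^{m+1-j}$. So the solutions $(d,e)$ have codimension at least $m+1$ in $R^2$, while $\codim C_\lambda\ge2$.

In (f) we have $c=n-1$. The columns $\omega$ of order $j\ge1$ have codimension $(n+1)j$. For each of them, $\alpha\omega=0$ imposes $(n-1)(m+1-j)$ independent linear conditions on $\alpha$. The total is $c(m+1)+2j$.

\smallskip
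\emph{Condition} (2). In (a) take $(A,B)=(\alpha,I)$. In the other cases we use invertible column operations on $A$ and row operations on $B$, over $R$. They act compatibly on $V_m$ and $Z_m$, so they preserve the image of $p_m$.

In (b)--(e) they bring $\alpha$ to the form \eqref{eq:good}. In (b) and (c) the relation gives $a=0$. We take $A=(I\mid0)$, with $B=A^T$ in (b). In (d) and (e) it gives $a=d^2$ and $a=de$, respectively. We take $A=\diag(1,\dots,1,d)$, with $B=\diag(1,\dots,1,e)$ in (e).

In (f), an element $g\in\SL_{n+1}(R)$ sends $(\alpha,\omega)$ to $(\alpha g,g\inv\omega)$, so we may assume that $\omega=(0,\dots,0,1)^T$. Then $\alpha=(B\mid0)$ for some $B$, and we take $A=(I\mid0)$.

\smallskip
\emph{Condition} (3). Let $A'$ be the square matrix formed by the first columns of $A$. In (a) and (b), let $B'$ be formed by the first $n$ rows of $B$. Let $\Omega$ be the set where these square matrices are invertible, and let $(A_1,B_1)$ and $(A_2,B_2)$ be points of $\Omega$ with the same image. The generators include $\det A'$ for $\SL_n$ and $\SO_n$, and the Gram matrix of $A'$ for $\SO_n$ and $\Sp_{2n}$. Hence $A_2'(A_1')\inv\in G_m$, and we may assume that $A_1'=A_2'=A'$. The two points are now equal. Indeed, $B$ is determined by the submatrix $BA'$ of $\alpha$. The remaining columns of $A$ are determined by $B'A$ in (a) and (b), by $(A')^TQA$ in (c), and by $A\omega=0$ in (f).
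\end{proof}

\section{Arc invariants of $\C^*$}

The following is \cite[Theorem 5.1]{LSS}.

\begin{thm}\label{thm:torus}
If $G=\C^*$ acts on $V$ with weights $\pm1$, then $p_\infty^*$ is an isomorphism. In particular, $\cO(Z_\infty)$ is an integrally closed domain.
\end{thm}

We shall identify the transpose of $p_\infty^*$ with the map in the next lemma. Describing dual spaces by polynomials goes back to Feigin and Stoyanovsky \cite{FS}, and is applied to toric arc spaces in \cite{DFMM}. Nichols proves the surjectivity of $p_\infty^*$ in this way \cite[proof of Lemma 3.1]{Ni}; the argument below gives injectivity at the same time. The lemma itself is known as the comparison of the Borel and Goresky--Kottwitz--MacPherson \cite{GKM} presentations of the equivariant cohomology of the flag variety. We prove it directly, by a determinant argument like that of Saito's criterion \cite{Sa}.

Let $s=(s_1,\dots,s_r)$ and $t=(t_1,\dots,t_r)$ be variables. Let $I\subset\C[s,t]$ be the ideal generated by the differences $\sum_is_i^q-\sum_it_i^q$, $q\ge1$. Let $\Lambda$ be the $\C[t]$-module of families $(F_w)_{w\in S_r}$ of elements of $\C[t]$ such that $t_a-t_b$ divides $F_w-F_{(ab)w}$ for all $w$ and all $a<b$.

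\begin{lemma}\label{lem:det}
The map $\C[s,t]/I\to\Lambda$ given by $F_w=F(t_{w(1)},\dots,t_{w(r)},t)$ is bijective.
\end{lemma}

\begin{proof}
We may assume that $r\ge2$. The $r!$ monomials $s_1^{e_1}\cdots s_r^{e_r}$ with $0\le e_i<i$ span $\C[s]$ over the symmetric polynomials, so they span $\C[s,t]/I$ over $\C[t]$. It suffices to show that their images are a basis of $\Lambda$.

Let $T$ be the square matrix with these images as columns. Polynomials in $s$ over $\C(t)$ take arbitrary values at $r!$ distinct points, so $\det T\ne0$. The degree of $\det T$ is the sum of the degrees of the monomials, namely $\frac{r!}2\binom r2$. This is also the degree of
\[
\Delta=\prod_{a<b}(t_a-t_b)^{r!/2}.
\]
The determinant of any $r!$ elements of $\Lambda$ is divisible by $\Delta$: for fixed $a<b$, take differences in the $r!/2$ pairs of rows $\{w,(ab)w\}$. Thus $\det T$ is a nonzero constant times $\Delta$. By Cramer's rule, every element of $\Lambda$ is a unique $\C[t]$-linear combination of the columns of $T$.
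\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:torus}]
Let $x_i$ and $y_j$ be the coordinates on the two weight spaces of $V$. The ring $\cO(Z)$ has generators $f_{ij}\mapsto x_iy_j$, and the relations are the $2\times2$ minors. Write $x_i(z)$, $y_j(z)$ and $f_{ij}(z)$ for the generating series of the coordinates on the arc spaces.

Every invariant monomial has the same degree $r$ in $x$ and in $y$. In each degree and weight, the kernel and cokernel of $p_\infty^*$ are polynomial functors of the two weight spaces. In characteristic zero such a functor vanishes if its multilinear part does \cite[Chapter I, Appendix A]{Mac}. So we may take $1\le i,j\le r$ and consider only the parts in which each $i$ and each $j$ occurs once. We compute their graded duals with respect to weight.

A functional $\phi$ on the multilinear part of $\cO(V_\infty)$ is the same as a polynomial
\[
F=\phi\bigl(x_1(s_1)\cdots x_r(s_r)\,y_1(t_1)\cdots y_r(t_r)\bigr)\in\C[s,t].
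\]
The groups $G_m$ are connected, so the invariants are the common kernel of the derivations $x_i(z)\mapsto z^qx_i(z)$, $y_j(z)\mapsto-z^qy_j(z)$. The transpose of such a derivation multiplies $F$ by $\sum s_i^q-\sum t_i^q$. So the dual of the multilinear invariants is $\C[s,t]/I$.

Likewise, a functional $\psi$ on the multilinear part of the polynomial ring in the coefficients of the $f_{ij}(z)$ is the same as a family
\[
F_w=\psi\Bigl(\prod_if_{i,w(i)}(t_{w(i)})\Bigr)\in\C[t],\qquad w\in S_r.
\]
It kills the multiples of the coefficients of all the minors $f_{ia}(z)f_{jb}(z)-f_{ib}(z)f_{ja}(z)$ exactly when $F_w=F_{(ab)w}$ on $t_a=t_b$, for all $w$, $a$ and $b$. So the dual of the multilinear part of $\cO(Z_\infty)$ is $\Lambda$. Since $p_\infty^*f_{ij}(z)=x_i(z)y_j(z)$, the transpose of $p_\infty^*$ is the bijection of Lemma \ref{lem:det}.
\end{proof}

\section{Arc invariants of $\SL_n$}

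Let $G=\SL_n$ with $n\ge2$, and let $V=\ell\C^n$. We prove that $p_\infty^*$ is surjective \cite[Theorem 6.5]{LSS}. We follow \cite{LSS} in cancelling lowest monomials against products of coefficients of determinants; compare also \cite{SS}. The simplification is that one short lemma replaces the two fundamental theorems and two standard monomial bases used there.

For $a=j+q\ell$ with $1\le j\le\ell$ and $q\ge0$, let $x_{i,a}$ be the coefficient of $t^q$ in the $i$th coordinate of the $j$th vector. Put $x_{n+1,a}=x_{1,a+\ell}$ for $a>-\ell$. For each $1\le i\le n$, the substitution
\begin{equation}\label{eq:shear}
x_{i+1,a}\mapsto x_{i+1,a}-x_{i,a}\qquad(a\ge1)
\end{equation}
comes from an elementary matrix in $G_\infty$. For $i=n$ it subtracts $t$ times the last row from the first.

Order the variables $x_{i,a}$ by the value of $na+i\ell$, breaking ties arbitrarily. This value is consistent with the definition of $x_{n+1,a}$. Order monomials lexicographically, comparing exponents of the largest variable first, and let $L(h)$ be the lowest monomial of $h$. Then $L$ is multiplicative, and
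\begin{equation}\label{eq:swap}
x_{i,b}\,x_{i+1,a}<x_{i,a}\,x_{i+1,b}\qquad(1\le a<b,\ 1\le i\le n),
\end{equation}
since $x_{i+1,b}$ is the largest of the four variables.

Let $h\ne0$ be a $G_\infty$-invariant which is multilinear in some of the vectors and independent of the others. By invariance under the diagonal torus, each of its monomials has the same degree $r$ in every row. Write
\[
L(h)=\prod_{i=1}^n\prod_{\nu=1}^rx_{i,a_{i,\nu}},\qquad a_{i,1}>\dots>a_{i,r},
\]
and put $a_{n+1,\nu}=a_{1,\nu}-\ell$. The proof of the following lemma is a form of the classical Garnir relation.

\begin{lemma}\label{lem:interlace}
We have $a_{i,\nu}>a_{i+1,\nu}$ for $1\le i\le n$ and $1\le\nu\le r$.
\end{lemma}

\begin{proof}
Equality is excluded by multilinearity. Suppose that $a_{i,\nu}<a_{i+1,\nu}$. Then
\[
S=\{a_{i,r}<\dots<a_{i,\nu}<a_{i+1,\nu}<\dots<a_{i+1,1}\}
\]
consists of $r+1$ positive integers. Write $u_a=x_{i,a}$ and $v_a=x_{i+1,a}$. Let $h'$ be the part of $h$ which has degree one in the pair $(u_a,v_a)$ for every $a\in S$. It contains $L(h)$, and it is fixed by \eqref{eq:shear}, which preserves these degrees.

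No monomial of $h$ has $r+1$ factors $u_a$, so $h'$ vanishes when $v_a=0$ for all $a\in S$. By \eqref{eq:shear}, it also vanishes when $u_a=v_a=1$ for all $a\in S$. Hence $h'$ has a second monomial which agrees with $L(h)$ in all the other variables. Both monomials have $r$ factors $u_a$. So the second arises from $L(h)$ by exchanges $u_av_b\mapsto u_bv_a$ with $a,b\in S$, and in each exchange $a<b$ by the choice of $S$. By \eqref{eq:swap} it is lower than $L(h)$, a contradiction.
\end{proof}

\begin{thm}\label{thm:sln}
For $\SL_n$ acting on $\ell\C^n$, the map $p_\infty^*$ is surjective.
\end{thm}

\begin{proof}
We show, for all $\ell$, that the coefficients of the determinants generate the invariants. By polarization it suffices to treat a multilinear invariant $h$ of a fixed weight. By Lemma \ref{lem:interlace}, $L(h)$ is a product of $r$ monomials of the form
\[
\mu=x_{1,a_1}\cdots x_{n,a_n},\qquad a_1>\dots>a_n>a_1-\ell.
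\]
Such a $\mu$ occurs in one coefficient $D_\mu$ of the determinant of the $n$ vectors it involves. In all monomials of $D_\mu$, the second indices have the same sum and the same set $P$ of residues modulo $\ell$. The displayed inequalities say that $a_n,\dots,a_1$ are consecutive among the integers with residue in $P$, and $n$ such integers are determined by their sum. So $\mu$ is the only monomial of $D_\mu$ satisfying them, and Lemma \ref{lem:interlace} applied to $D_\mu$ gives $L(D_\mu)=\mu$.

Therefore $L(\prod_\mu D_\mu)=L(h)$. Subtracting a multiple of this product from $h$ leaves either zero or a multilinear invariant of the same weight with a larger lowest monomial. There are finitely many multilinear monomials of that weight, so the process ends.
\end{proof}

\end{document}
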